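\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\uA}{\underline{\mathrm{A}}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
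\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{On the derived category of a Tambara functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P91, 18G80, 19A22, 20J06}

\begin{abstract}
Theorems of Hopkins, Neeman, and Thomason recover the Zariski spectrum of a commutative ring from its derived category. We prove their analogues for Tambara functors over every finite group.

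For an arbitrary Tambara functor $T$, we classify the thick tensor ideals of perfect $T$-modules which are closed under the Hill--Hopkins--Ravenel norms. The resulting spectrum is in general not the Nakaoka spectrum of $T$ but its ``ghost'': the union of the Zariski spectra of the geometric fixed point rings of $T$, modulo conjugation. We also classify all thick tensor ideals, by identifying the Balmer spectrum with the projective spectrum of the Bredon homology of regular representation spheres. Under a Noetherian hypothesis we classify the localizing tensor ideals and prove the telescope conjecture. These results apply in particular to the derived category of Mackey functors.

The main tool is a family of residue functors to derived categories of group algebras over fields. We show that they account for every prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. When ordinary algebra is made $G$-equivariant, a commutative ring becomes a \emph{Tambara functor}: a system of rings $T(G/H)$, indexed by the subgroups of $G$ and linked by restrictions, transfers, and multiplicative norms. Nakaoka attached a space of prime ideals to each Tambara functor \cite{Nak}. Chan, Mehrle, Quigley, Spitz, and Van Niel \cite{CMQSV} studied this space in preparation for a tensor-triangular geometry that sees norms, and the same motivation runs through later work \cite{CCMQSV,Wis,Hea}.

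Nonequivariantly, the bridge from commutative algebra to tensor-triangular geometry is due to Hopkins, Neeman, and Thomason \cite{Hop,Nee1,Tho}. For a commutative ring $k$, the thick subcategories of perfect complexes correspond to the Thomason subsets of $\Spec(k)$, so the Balmer spectrum of $\Perf(k)$ is $\Spec(k)$. If $k$ is Noetherian, the localizing subcategories of its derived category correspond to arbitrary subsets of $\Spec(k)$. In this paper we find and prove the corresponding statements for Tambara functors.

Let $T$ be a $G$-Tambara functor. For $H\le G$, let $\cD(H)$ be the derived category of modules over the restriction of $T$ to $H$, and let $\cK(H)$ be its subcategory of perfect objects. Like the rings $T(G/H)$, these categories are linked by restriction, conjugation, induction, and norm functors. A \emph{normed ideal} is a family of thick tensor ideals $\cI(H)\subseteq\cK(H)$ closed under all four. Closure under norms is the condition which Hill and Hopkins showed to govern the localizations that preserve equivariant commutative rings \cite{HH,Hil}. Prime normed ideals are defined just as Nakaoka's primes are, and they form a space $\Spc^{\mathrm N}(\cK)$.

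Write $\Phi^HT$ for the quotient of $T(G/H)$ by the transfers from proper subgroups. For $K\le H$ the norm induces a ring map $\nu_K^H\colon\Phi^KT\to\Phi^HT$. Our first theorem expresses the geometry of $\cK$, with its norms, entirely in terms of these commutative rings. It has no finiteness hypothesis.

\begin{letterthm}[Hopkins--Neeman--Thomason with norms, Section \ref{sec:normed}]\label{A}
Let $T$ be any $G$-Tambara functor.
\begin{enumerate}[(a)]
\item The normed ideals of $\cK$ are in inclusion-preserving bijection with the families of Thomason subsets $Y_H\subseteq\Spec(\Phi^HT)$, for $H\le G$, which are invariant under conjugation and satisfy
\[
(\nu_K^H)^{-1}(\fq)\in Y_K\implies\fq\in Y_H\qquad\text{for all }K\le H\text{ and }\fq\in\Spec(\Phi^HT).
\]
\item There is a homeomorphism
\[
\Spc^{\mathrm N}(\cK)\cong\Big(\coprod_{H\le G}\Spec(\Phi^HT)\Big)\Big/G,
\]
where the closed sets on the right are the families of Zariski closed sets satisfying the same two conditions.
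\end{enumerate}
\end{letterthm}

\begin{remark}
One might have expected the Nakaoka spectrum of $T$ in (b). This fails already for the constant $C_p$-Tambara functor $\underline{\F}_p$ (Example \ref{ex:constant}). For $G=C_p$, the set in (b) is instead the set of primes of the \emph{ghost} of $T$, which was introduced as a computational device in \cite[Theorem F]{CMQSV}, following ideas of Th\'evenaz \cite{The}. The specializations between its two strata run in the opposite direction to those in the Nakaoka spectrum of the ghost. For any $G$, we call a pair $z=(H,\fq)$ with $\fq\in\Spec(\Phi^HT)$ a \emph{ghost point}.
\end{remark}

Without norms there are many more ideals, and our second theorem classifies them all. Let $\rho=\C[G]$, and form the commutative bigraded ring of Bredon homology groups
\[
R(T)=\bigoplus_{m\ge0,\ n\in\Z}\widetilde H^G_{2n}(S^{m\rho};T).
\]
Let $\Proj R(T)$ be the space of bihomogeneous primes which do not contain every element with $m>0$. For a ghost point $z=(H,\fq)$, let $G_z$ be its stabilizer, and let $I_z\le G_z/H$ be the subgroup acting trivially on the residue field $\kappa(\fq)$.

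\begin{letterthm}[The Balmer spectrum, Theorem \ref{thm:proj} and Corollary \ref{cor:set}]\label{B}
For any $G$-Tambara functor $T$ there is a homeomorphism
\[
\Spc(\cK(G))\cong\Proj R(T).
\]
Hence the thick tensor ideals of $\cK(G)$ correspond to the Thomason subsets of $\Proj R(T)$. As a set, this space is
\[
\coprod_{z=(H,\fq)}\Spec^{h}H^*(I_z;\kappa(\fq))\big/G_z,
\]
where $z$ runs over the conjugacy classes of ghost points and $\Spec^h$ denotes the set of homogeneous primes.
\end{letterthm}

Thus the effect of the norms is to collapse each of these cohomological varieties to a point. Our third theorem is the analogue of Neeman's.

\begin{letterthm}[Localizing ideals, Theorem \ref{thm:strat}]\label{C}
Suppose that $T(G/G)$ is Noetherian and that each $T(G/H)$ is a finite module over it. Then the localizing tensor ideals of $\cD(G)$ are in bijection with the subsets of $\Proj R(T)$, and every smashing ideal of $\cD(G)$ is generated by compact objects.
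\end{letterthm}

\begin{remark}
For a constant Tambara functor $\underline k$, the category $\cD(G)$ is the derived category of permutation modules \cite{Fuh}, and this case has been studied intensively. Balmer and Gallauer determined its spectrum and its localizing ideals when $k$ is a field \cite{BG}. Dubey and G\'omez treated Noetherian rings \cite{DG,Gom}. The homeomorphism of Theorem \ref{B} for $T=\underline k$, with $k$ any commutative ring, is a recent theorem of G\'omez and Miller \cite{GM}, which is the closest earlier work. Lau computed the spectrum of perfect complexes on the quotient stack of a $G$-ring \cite{Lau}. To our knowledge, Theorem \ref{A} is new even for constant functors, and Theorems \ref{B} and \ref{C} are new even for the Burnside functor.
\end{remark}

\subsection{Computations}

Modules over the Burnside Tambara functor $\uA$ are just Mackey functors. So the three theorems classify the normed, thick, and localizing ideals of the derived category of Mackey functors (Example \ref{ex:burnside}). This category differs from Kaledin's category of derived Mackey functors, which is treated in \cite{PSW,BHS}. The hypothesis of Theorem \ref{C} also holds for representation ring functors and, more generally, for every levelwise finitely generated Tambara functor. We work out one level of the Tambara affine line in Example \ref{ex:line}.

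\subsection{Methods}

We represent each prime of $\cK(G)$ by a prime $\cP$ of some $\cK(J)$ that contains every object induced from a proper subgroup of $J$. All three theorems rest on the following description of such primes.

\begin{letterthm}[Residue functors, Theorem \ref{thm:residue} and Proposition \ref{prop:collapse}]
For each such $\cP$ there is a unique ghost point $(H,\fq)$, with $H$ normal in $J$ and $J/H$ acting trivially on $\kappa(\fq)$, such that $\cP$ is the preimage of a prime under the residue functor
\[
\cK(J)\to D^b(\kappa(\fq)[J/H]).
\]
That prime is unique. The preimage of $\cP$ under the norm $N_H^J$ is the kernel of $\cK(H)\to D^b(\kappa(\fq))$.
\end{letterthm}

The residue functors generalize the modular fixed points of \cite{BG,Fuh}. To prove the theorem we pass to a smallest quotient Green functor of $T$ which is still visible at $\cP$, and identify it with the help of norms and orientation classes. This needs no Noetherian hypothesis. The last assertion of the theorem is what collapses the cohomological varieties in Theorem \ref{A}. For Theorem \ref{B} we use norms and transfers to build enough elements of $R(T)$, together with a finite generation argument from \cite{GM}.

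\subsection{Notation}

Throughout, $T$ is a $G$-Tambara functor. Rings and Green functors are commutative. We write $K<H$ for a proper subgroup. Representation spheres $S^V$ are formed from finite-dimensional complex representations, and $|V|$ is the \emph{real} dimension of $V$. An ideal in a tensor-triangulated category is a thick tensor ideal. We write $\langle a\rangle$ for the ideal generated by $a$, and $\Loc(-)$ for the localizing tensor ideal generated by a class of objects. A Thomason subset is a union of closed sets with quasi-compact complements.

\section{Modules over Tambara Functors}

\subsection{The Derived Category}

We identify a Mackey functor with its Eilenberg--Mac Lane spectrum. This identification is lax symmetric monoidal, so Green functors are commutative algebras in the $\infty$-category of $G$-spectra, and their modules are module spectra. For $L\le G$ we define $\cD(L)$ to be the category of $T$-modules in $L$-spectra. It is a model for the derived category \cite{SS}. It is generated by the compact dualizable objects $L/K_+\wedge T$, and $\cK(L)$ is its subcategory of compact objects. We write $\otimes$ for the tensor product and $\one$ for the unit, and we abbreviate $L/K_+\wedge T$ and $S^V\wedge T$ to $L/K_+$ and $S^V$.

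An object is \emph{bounded} if it has finitely many nonzero homotopy Mackey functors. It is then a finite extension of shifts of these $T$-modules. The tensor product of a compact object and a bounded object is bounded. Restriction, conjugation, and induction satisfy the usual double coset and projection formulas. In particular, $\ind_K^LM$ is a retract of $L/K_+\otimes\ind_K^LM$.

By a theorem of Ullman \cite{Ull}, the spectrum $T$ is a commutative ring $G$-spectrum with norms, and these induce the given norms $\nm_K^H$ on $\pi_0$. Applying the Hill--Hopkins--Ravenel norm to a module and extending scalars to $T$ gives functors
\[
N_K^H\colon\cD(K)\to\cD(H);
\]
see \cite{HHR,BH}. They are symmetric monoidal, so they preserve compact objects. They are transitive, commute with conjugation, send $S^V$ to $S^{\operatorname{Ind}V}$, and induce $\nm_K^H$ on endomorphisms of $\one$. For $H,K\le L$ they satisfy
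\begin{equation}\label{eq:mackey}
\res^L_HN_K^LM\simeq\bigotimes_{HgK\subseteq L}N^H_{H\cap gKg^{-1}}\res\,c_gM.
\end{equation}

Write $\varphi^H$ for the geometric fixed points of spectra. Then $\varphi^HT$ is a connective ring spectrum with $\pi_0=\Phi^HT$. The functor $\varphi^H$ identifies $\varphi^HT$-modules with the quotient of $\cD(H)$ by $\Loc(H/K_+\mid K<H)$. The diagonal equivalence of \cite[Appendix B]{HHR} gives a ring map $\varphi^KT\to\varphi^HT$, equal to $\nu_K^H$ on $\pi_0$, and a natural equivalence
\begin{equation}\label{eq:diagonal}
\varphi^HN_K^HM\simeq\varphi^KM\wedge_{\varphi^KT}\varphi^HT.
\end{equation}

For $H\le L$ we define the exact tensor functor
\[
\Psi^H\colon\cK(L)\to\Perf(\Phi^HT),\qquad\Psi^Ha=\varphi^Ha\wedge_{\varphi^HT}\Phi^HT.
\]
On $\cK(H)$ it kills the objects induced from proper subgroups. It sends $S^V$ to $\Phi^HT$ placed in homological degree $|V^H|$. By \eqref{eq:diagonal},
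\begin{equation}\label{eq:psinorm}
\Psi^HN_K^Ha\simeq\Psi^Ka\otimes^{\mathbf L}_{\Phi^KT}\Phi^HT.
\end{equation}
If $\Psi^Ha=0$ for all $H\le L$, then $a=0$. Indeed, $\varphi^Ha$ is bounded below, its lowest homotopy group survives in $\Psi^Ha$, and the functors $\varphi^H$ are jointly conservative.

\subsection{Tensor-Triangular Geometry}

Let $\mathcal T$ be an essentially small rigid tensor-triangulated category, $\Spc(\mathcal T)$ its space of prime ideals, and $\supp(a)=\{\cP\mid a\notin\cP\}$. These supports form a basis of closed sets. We say that a map $f$ between invertible objects is \emph{invertible at} $\cP$ if $\cone(f)\in\cP$, and that it \emph{vanishes at} $\cP$ otherwise. We use the following standard facts.

\begin{enumerate}[(T1)]
\item Ideals are radical, and taking supports is a bijection from ideals to Thomason subsets of $\Spc(\mathcal T)$. In particular, $a\in\cI$ if and only if $\supp(a)\subseteq\bigcup_{b\in\cI}\supp(b)$ \cite[Section 4]{Bal05}.
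\item An ideal which is disjoint from a $\otimes$-multiplicative class is contained in a prime disjoint from that class \cite[Lemma 2.2]{Bal05}.
\item For maps between invertible objects, a composite or tensor product is invertible at $\cP$ if and only if both factors are, and a sum of maps vanishing at $\cP$ vanishes at $\cP$. Also, $a\in\langle\cone(f)\rangle$ if and only if $f^{\otimes n}\otimes a=0$ for some $n$ \cite[Theorems 2.15 and 4.5]{Bal10}.
\item Let $\xi_a$ be the map to $\one$ from the fiber of the coevaluation $\one\to a\otimes a^\vee$. If $b\in\langle a\rangle$, then $\xi_a^{\otimes n}\otimes b=0$ for some $n$ \cite[Section 2]{Bal18}.
\item If $\cI$ is an ideal of $\cK(L)$, then every map from a compact object to an object of $\Loc(\cI)$ factors through an object of $\cI$. In particular, $\Loc(\cI)\cap\cK(L)=\cI$ \cite{Nee2}.
\end{enumerate}

Our input from representation theory is the following.

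\begin{thm}[{\cite{BCR,BIK}; see also \cite{Bal10,BHS}}]\label{thm:BCR}
Let $W$ be a finite group and $\kappa$ a field. Sending a prime to the cohomology classes which vanish at it gives a homeomorphism $\Spc(D^b(\kappa W))\cong\Spec^hH^*(W;\kappa)$. The localizing ideals of $\operatorname{Ind}D^b(\kappa W)\simeq K(\operatorname{Inj}\kappa W)$ correspond, by their supports, to the subsets of this space.
\end{thm}

\subsection{Points}

\begin{definition}
A \emph{point} is a pair $x=(J,\cP)$, where $J\le G$ and $\cP$ is a prime of $\cK(J)$ containing $J/K_+$ for every $K<J$.
\end{definition}

Then $\Loc(\cP)$ contains every object induced from a proper subgroup of $J$. The group $G$ acts on points by conjugation. If $J\le L$, then $x$ determines the prime $(\res^L_J)^{-1}\cP$ of $\cK(L)$, and we apply to $x$ the terminology for that prime. For instance, $x\in\supp(a)$ means that $\res^L_Ja\notin\cP$. The double coset formula gives an equality of sets of points
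\begin{equation}\label{eq:ind}
\supp(\ind_K^La)=L\cdot\supp(a)\qquad\text{for }a\in\cK(K).
\end{equation}
The next lemma is a form of Balmer's generalized Quillen stratification \cite{Bal16}.

\begin{lemma}\label{lem:points}
The primes of $\cK(L)$ correspond bijectively to the $L$-orbits of points $(J,\cP)$ with $J\le L$.
\end{lemma}

\begin{proof}
Given a prime $\cQ$, choose $J$ minimal with $L/J_+\notin\cQ$. Consider the ideal
\[
\{a\in\cK(J)\mid\ind_J^L(a\otimes b)\in\cQ\text{ for all }b\in\cK(J)\}.
\]
By the projection formula, it contains $\res\cQ$ and the objects $J/K_+$ with $K<J$, and it contains no $\res s$ with $s\notin\cQ$. So (T2) gives a point over $\cQ$.

Conjugate points determine the same prime. Conversely, suppose that $(J,\cP)$ and $(J',\cP')$ determine the same prime. By \eqref{eq:ind} with $a=\one$, the groups $J$ and $J'$ are conjugate, so we may assume that they are equal. By \eqref{eq:ind} again, $\bigcap w\cP=\bigcap w\cP'$, where $w$ runs over $N_L(J)$. Primality gives $w\cP\subseteq\cP'$ and $w'\cP'\subseteq\cP$ for some $w,w'$. Since $w'w$ has finite order, both inclusions are equalities.
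\end{proof}

Norms give a further operation on points. For $x=(J,\cP)$ and $K\le J$, put
\[
x|_K=\big(K,(N_K^J)^{-1}\cP\big).
\]
Points with group $J$ are the same as primes of $\Perf(\varphi^JT)$. So \eqref{eq:diagonal} shows that $x|_K$ is a point, and that a map $f$ between invertible objects of $\cK(K)$ is invertible at $x|_K$ if and only if $N_K^Jf$ is invertible at $x$.

Let $\Gamma=\coprod_{H\le G}\Spec(\Phi^HT)$ be the set of ghost points. We regard $(H,\fq)\in\Gamma$ as the point
\[
\big(H,\{a\mid\Psi^Ha\otimes^{\mathbf L}\kappa(\fq)=0\}\big).
\]
An element $b\in T(G/H)$ vanishes at this point exactly when its image lies in $\fq$, in which case we simply write $b\in\fq$. So $\Gamma$ embeds equivariantly in the set of points. By \eqref{eq:psinorm}, we have $(H,\fq)|_K=(K,(\nu_K^H)^{-1}\fq)$.

\section{Orientation Classes}

A \emph{class at level $L$} is a map $S^V\to S^{V'}$ in $\cK(L)$. Norms of classes are classes. In this section we construct the classes that we need. The first construction is familiar for constant coefficients \cite{HHR}.

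\begin{lemma}\label{lem:orientation}
Let $V$ be a representation of $L$ with kernel $H$. There is a class $u_V\colon S^{|V|}\to S^V$ whose restriction to $H$ is an equivalence.
\end{lemma}

\begin{proof}
We may assume that $V\neq0$. Put $W=L/H$ and triangulate $S^V$ equivariantly. Proper fixed subspaces have real codimension at least two, so the cells of dimensions $|V|$ and $|V|-1$ form free $W$-sets. On a free $W$-set $X$, the coefficient system takes the value $(\Z[X]\otimes T(G/H))^W$. Taking the kernel of the top cellular differential, we find that restriction identifies $\pi^L_{|V|}(S^V)$ with the $W$-invariants in $\pi^H_{|V|}(S^V)=T(G/H)$. The element $1$ is invariant because $W$ preserves the orientation of $V$.
\end{proof}

For $H$ normal in $L$, with quotient $W$, put $v_H=u_{\C[W]}$. We regard it as a map $\one\to\ell$, where $\ell=S^{\C[W]-2|W|}$, and write $M[v_H^{-1}]$ for the colimit of the objects $M\otimes\ell^{\otimes m}$.

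\begin{lemma}\label{lem:borel}
If the homotopy of $M\in\cD(L)$ is bounded above, then $M\to F(EW_+,M)$ induces an equivalence $M[v_H^{-1}]\simeq F(EW_+,M)$. In particular,
\[
\pi_*^LM[v_H^{-1}]\cong\pi_*(M^H)^{hW}.
\]
\end{lemma}

\begin{proof}
Since $v_H$ restricts to an equivalence on $H$, it acts invertibly on $F(EW_+,M)$. Let $Y$ be the fiber of $M\to F(EW_+,M)$. Then $\res_HY=0$, and the homotopy of $Y$ vanishes above some degree $d$. We must show that $Y[v_H^{-1}]=0$, which is clear if $W$ is trivial.

Otherwise, let $X_m\subseteq S^{m\C[W]}$ be the subcomplex of points with nontrivial stabilizer in $W$. Its dimension is at most $m|W|$. The remaining cells have isotropy $H$, so $Y\wedge X_m\simeq Y\wedge S^{m\C[W]}$. Hence the homotopy of $Y\otimes\ell^{\otimes m}$ vanishes above degree $d-m|W|$, and the colimit is zero.
\end{proof}

Now let $V$ be any representation of $L$. Call $K\le L$ \emph{closed} if it is the pointwise stabilizer of $V^K$. In that case $N=N_L(K)$ is the setwise stabilizer of $V^K$. We form the class
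\[
\theta_K\colon S^{|V^K|}\xrightarrow{u_{V^K}}S^{V^K}\longrightarrow S^V
\]
at level $N$, and its transfer $u_{K,V}=\tr_N^L\theta_K$ at level $L$. These transfers play the role of the forerunners of \cite{GM}. For the regular representation, every subgroup is closed.

\begin{lemma}\label{lem:cover}
If $K$ is closed and $V^H=V^K$, then $\Psi^H(u_{K,V})$ is an isomorphism. Consequently
\[
\bigotimes_{K\text{ closed}}\cone(u_{K,V})=0,
\]
and at every prime of $\cK(L)$ some $u_{K,V}$ is invertible.
\end{lemma}

\begin{proof}
Note that $H\le K$. By the double coset formula, $\Psi^H(u_{K,V})$ is the sum of the maps $\Psi^H(c_g\theta_K)$ over the cosets $gN$ with $H\le gNg^{-1}$. The source of such a map is $\Phi^HT$ in degree $|V^K|$, and the map factors through $\Phi^HT$ in degree $|(gV^K)^H|$. So it is zero unless $gV^K\subseteq V^H=V^K$, that is, unless $g\in N$. The remaining term $\Psi^H(\theta_K)$ is an isomorphism by Lemma \ref{lem:orientation}.

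Every $V^H$ equals $V^K$ for some closed $K$. So the tensor product is killed by every $\Psi^H$, and is therefore zero.
\end{proof}

\section{Residue Functors}

Let $J\le G$. We call a ghost point $(H,\fq)$ \emph{$J$-inert} if $H$ is a normal subgroup of $J$ and $wb-b\in\fq$ for all $b\in\Phi^HT$ and all $w$ in $W=J/H$. Write $\kappa=\kappa(\fq)$. Then $\varphi^HT\to\kappa$ is a map of commutative algebras in spectra with $W$-action, where $W$ acts trivially on $\kappa$. We obtain an exact tensor functor, the \emph{residue functor}
\[
F=F_{H,\fq}\colon\cK(J)\to\operatorname{Fun}(BW,\Perf(\kappa))\simeq D^b(\kappa W),\qquad Fa=\varphi^Ha\wedge_{\varphi^HT}\kappa.
\]
It has the following properties, directly from the definition.

\begin{enumerate}[(F1)]
\item The underlying complex of $Fa$ is $\Psi^Ha\otimes^{\mathbf L}\kappa$, and $F(J/K_+)=\kappa[(J/K)^H]$.
\item The object $F(S^V)$ is a one-dimensional representation in homological degree $|V^H|$. Since negative Ext groups vanish, $F$ kills any class $S^V\to S^{V'}$ with $|V^H|>|(V')^H|$.
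\item For $b\in T(G/H)$ we have $F(\nm_H^Jb)=\prod_{w\in W}wb=b^{|W|}$ in $\kappa$.
\end{enumerate}

This section is devoted to the following theorem.

\begin{thm}\label{thm:residue}
Let $x=(J,\cP)$ be a point. There is a unique triple $(H,\fq,\cP')$, consisting of a $J$-inert ghost point and a prime $\cP'$ of $D^b(\kappa W)$, such that $\cP=F_{H,\fq}^{-1}(\cP')$. Moreover:
\begin{enumerate}[(a)]
\item either $W$ is trivial, or $\kappa$ has characteristic $p>0$ and $W$ is a $p$-group;
\item the triple, and hence $x$, is determined by the set of classes at level $J$ which are invertible at $x$.
\end{enumerate}
\end{thm}

By restricting $T$, we may assume in the proof that $J=G$.

\subsection{D\'evissage}

For a subgroup $H$ and an $N_G(H)/H$-module $D$, define a Mackey functor on finite $G$-sets by
\[
A_D(X)=\Map_{N_G(H)}(X^H,D).
\]
Restrictions are pullbacks and transfers are sums over fibers. If $D$ is a ring on which the group acts by ring maps, then $A_D$ is a Green functor. For a $G$-inert ghost point $(H,\fq)$ we obtain a Green $T$-algebra $A_{H,\fq}=A_\kappa$.

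Let $c\in\cK(G)$. The object $c\otimes A_{H,\fq}$ is bounded and restricts to zero on the proper subgroups of $H$. So its $H$-fixed points agree with its geometric fixed points, which are $Fc$. Lemma \ref{lem:borel} gives
\begin{equation}\label{eq:residue}
\pi_*^G\big(c\otimes A_{H,\fq}[v_H^{-1}]\big)\cong\pi_*(Fc)^{hW}=\operatorname{Hom}^{-*}_{D^b(\kappa W)}(\kappa,Fc).
\end{equation}
Under this isomorphism, the map from $\pi_*^G(c)$ induced by the unit of $A_{H,\fq}$ is the map induced by $F$.

A \emph{Green ideal} of $T$ is an ideal of its underlying Green functor; it need not be closed under norms. We state the next result in a form that will also serve in Section \ref{sec:localizing}.

\begin{proposition}\label{prop:devissage}
Let $x=(G,\cP)$ be a point, and let $\cN$ be a thick tensor ideal of $\cD(G)$ such that:
\begin{enumerate}[(i)]
\item $\Loc(\cP)\subseteq\cN$;
\item if $s\in\cK(G)\setminus\cP$ and $s\otimes M\in\cN$, then $M\in\cN$;
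\item there is a Green ideal $I$ which is maximal subject to $T/I\notin\cN$.
\end{enumerate}
Then there is a $G$-inert ghost point $(H,\fq)$ such that $A_{H,\fq}\notin\cN$ and $\cP$ is the preimage of a prime under $F_{H,\fq}$.
\end{proposition}

\begin{proof}
Put $S=T/I$. Call an $S$-module $M$ \emph{torsion} if it is killed by a nonzero Green ideal $I'$ of $S$. Then $M$ is a retract of $(S/I')\otimes M$, so it lies in $\cN$ by the maximality of $I$.

\smallskip
\emph{Step 1: the subgroup.} Choose $H$ minimal such that $D=S(G/H)$ is nonzero. Any $S$-module $M$ with $M(G/H)=0$ is torsion. Indeed, $M$ vanishes at every subgroup subconjugate to $H$. By Frobenius reciprocity it is therefore killed by the image of the transfer $S(G/H\times-)\to S$, which is a nonzero Green ideal.

Restricting along the maps $G/H\to X$ defines a map $S(X)\to A_D(X)$. Since $S$ vanishes below $H$, this is a map of Green functors. It is an isomorphism at $G/H$, so its kernel and cokernel are torsion, and hence $A_D\notin\cN$. The module $A_D$ is induced from $N_G(H)$, so (i) forces $H$ to be normal. Put $W=G/H$.

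The object $S\otimes\cone(v_H)$ is bounded, and its homotopy $S$-modules vanish at $G/H$. So it lies in $\cN$. By (ii), $v_H$ is invertible at $x$.

\smallskip
\emph{Step 2: the ring $D$ is reduced.} Otherwise $D$ has a nonzero $W$-invariant ideal $\fa$ with $\fa^2=0$. The kernel of $S\to A_{D/\fa}$ is nonzero, and it kills both $A_\fa$ and $A_D/A_\fa$. So $A_D$ is an extension of torsion modules, contradicting $A_D\notin\cN$.

\smallskip
\emph{Step 3: the prime $\fq$.} The elements of $T(G/G)$ which vanish at $x$ form a prime ideal containing all proper transfers. Let $\fq\in\Spec(\Phi^HT)$ be its preimage under $\nu_H^G$. Since $\nu_H^G(wb)=\nu_H^G(b)$, the ghost point $(H,\fq)$ is $G$-inert. We claim that $D=\Phi^HT/\fq$.

Let $b\in T(G/H)$. The element $\nm_H^Gb$ acts on $A_D$ as multiplication by $\prod_wwb\in D$. If $b$ maps to zero in $D$, then $A_D$ is a retract of $A_D\otimes\cone(\nm_H^Gb)$. By (i) this cone is not in $\cP$, so $b\in\fq$.

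Conversely, let $b\in\fq$ and put $t=\nm_H^Gb$. If $t$ were nonzero in $S$, then the kernel and cokernel of $t\colon S\to S$ would be torsion. Then $S\otimes\cone(t)$ would lie in $\cN$, contradicting (ii). So $t=0$ in $S$, and $\prod_wwb=0$ in $D$. Thus every $W$-invariant element of the image $\bar\fq\subseteq D$ of $\fq$ is nilpotent, hence zero by Step 2. Any $d\in\bar\fq$ is a root of $\prod_w(X-wd)$, whose lower coefficients are invariant elements of $\bar\fq$. So $d^{|W|}=0$, and $d=0$. This proves the claim.

Put $A=A_{H,\fq}$. It is obtained from $A_D$ by inverting the elements $\nm_H^Gb$ with $b\notin\fq$, which act as $b^{|W|}$. Their cones lie in $\cP$, so the cone of $A_D\to A$ lies in $\Loc(\cP)$. Hence $A\notin\cN$.

\smallskip
\emph{Step 4: the prime $\cP'$.} Put $F=F_{H,\fq}$, and suppose that $\cP$ is not the preimage of a prime. By (T2), the ideal generated by $F(\cP)$ meets $F(\cK(G)\setminus\cP)$. So there are $a\in\cP$ and $s\notin\cP$ with $Fs\in\langle Fa\rangle$. By (T4), for large $n$ the map
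\[
f=\xi_a^{\otimes n}\otimes s\colon s'\to s
\]
satisfies $Ff=0$. Its cone lies in $\langle a\rangle\subseteq\cP$.

By \eqref{eq:residue} with $c=(s')^\vee\otimes s$, the composite $s'\to s\to s\otimes A$ is killed by a power of $v_H$. Both $f$ and $v_H$ become invertible in $\cD(G)/\Loc(\cP)$, so $s\to s\otimes A$ becomes zero there. Tensoring this map with $A$ and then multiplying gives the identity of $s\otimes A$. Hence $s\otimes A\in\Loc(\cP)$. By (i) and (ii) we get $A\in\cN$, a contradiction.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:residue}]
For existence, let $\cN$ consist of the objects $M$ such that $s\otimes M\in\Loc(\cP)$ for some compact $s\notin\cP$. This is a thick tensor ideal satisfying (i) and (ii), and $T\notin\cN$ by (T5). By (T5) and the argument at the end of Step 4, a quotient $T/I$ lies in $\cN$ if and only if $s\to s\otimes T/I$ factors through an object of $\cP$ for some $s\notin\cP$. If $I$ is the union of a chain of Green ideals, then by compactness such a factorization exists already for a member of the chain. So Zorn's lemma gives (iii), and Proposition \ref{prop:devissage} provides a triple.

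Now let $(H,\fq,\cP')$ be any triple with $\cP=F^{-1}(\cP')$. By (F1), $\cP'$ contains $\kappa[W/W']$ for every $W'<W$. If the index $[W:W']$ were invertible in $\kappa$, the unit would be a retract of this module. Applying this to the trivial subgroup in characteristic zero, and to a Sylow $p$-subgroup in characteristic $p$, gives (a).

It remains to read off the triple from the classes invertible at $x$, which proves both (b) and uniqueness. Let $K$ be normal in $G$. Then $F(v_K)$ is an isomorphism if $H\le K$, and is zero otherwise by (F2). So $H$ is the smallest normal subgroup $K$ for which $v_K$ is invertible at $x$. By (F3), we have $b\in\fq$ if and only if $\nm_H^Gb$ vanishes at $x$. This determines $\fq$.

If $W$ is trivial, then $\cP'=0$. Otherwise, by Theorem \ref{thm:BCR} it suffices to decide whether a given homogeneous element $\zeta\in H^*(W;\kappa)$ of even degree is invertible at $\cP'$. After clearing denominators, we may write
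\[
\zeta=\sum_ib_i\zeta_i,\qquad b_i\in T(G/H),\quad\zeta_i\in H^*(W;\F_p).
\]
Let $r$ be a large power of $p$, so that $\zeta^r=\sum b_i^r\zeta_i^r$. The scalar $b_i^r\in\kappa$ is the image of the invariant element $(\prod_wwb_i)^{r/|W|}$. The element $\zeta_i^r$ is the reduction of an integral class, because the Bockstein spectral sequence is multiplicative and degenerates at a finite page. Hence $\zeta^r$ comes from $H^*(W;T(G/H))$.

By Lemma \ref{lem:borel}, applied naturally to $\one\to A_{H,\fq}$, it follows that $\zeta^r=F(f)/F(v_H)^m$ for some class $f$ and some $m$. So $\zeta$ is invertible at $\cP'$ if and only if $f$ is invertible at $x$.
\end{proof}

\begin{corollary}\label{cor:set}
As a set, $\Spc(\cK(G))$ is the disjoint union of the sets $\Spec^hH^*(I_z;\kappa(\fq))/G_z$, where $z=(H,\fq)$ runs over $\Gamma/G$.
\end{corollary}

\begin{proof}
The ghost point $z$ is $J$-inert exactly when $J$ is the preimage in $G_z$ of a subgroup $W\le I_z$. By Theorem \ref{thm:residue} and (F1), the points whose triple begins with $z$ correspond to the pairs $(W,\cP')$, where $W\le I_z$ and $\cP'$ is a prime of $D^b(\kappa W)$ containing $\kappa[W/W']$ for all $W'<W$. The proof of Lemma \ref{lem:points} applies verbatim to the categories $D^b(\kappa W)$. It identifies the $I_z$-orbits of these pairs with $\Spc(D^b(\kappa I_z))$. Now take $G$-orbits, and use Lemma \ref{lem:points} and Theorem \ref{thm:BCR}.
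\end{proof}

\section{Normed Ideals and the Ghost}\label{sec:normed}

In this section we prove Theorem \ref{A}. The key observation is that each point is tied to its ghost point in two opposite ways: by specialization, and by a norm.

\begin{proposition}\label{prop:collapse}
Let $x=(J,\cP)$ be a point with triple $(H,\fq,\cP')$, and put $z=(H,\fq)$.
\begin{enumerate}[(a)]
\item If $a\in\cK(J)$ and $x\in\supp(a)$, then $z\in\supp(a)$.
\item We have $x|_H=z$. That is, for $b\in\cK(H)$, we have $z\in\supp(b)$ if and only if $x\in\supp(N_H^Jb)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $z\notin\supp(a)$, then $F_{H,\fq}(a)=0$ by (F1), so $a\in\cP$. This proves (a).

For (b), let $(K,\mathfrak r,\cP'')$ be the triple of the point $x|_H$, so that $K$ is normal in $H$. The class $v_K$ at level $H$ is invertible at $x|_H$. Therefore its norm
\[
N_H^Jv_K\colon S^{[H:K]\cdot\C[J/H]}\to S^{\C[J/K]}
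\]
is invertible at $x$. The $H$-fixed subspaces of these two representations have real dimensions $2[J:K]$ and $2[J:H]$. If $K<H$, then $F_{H,\fq}$ kills this class by (F2), a contradiction. So $K=H$, and $x|_H$ is the ghost point $(H,\mathfrak r)$. Finally, an element $t\in T(G/H)$ lies in $\mathfrak r$ if and only if $\nm_H^Jt$ vanishes at $x$. By (F3) this holds if and only if $t\in\fq$.
\end{proof}

\subsection{The Classification}

We call a subset $Y\subseteq\Gamma$ \emph{saturated} if it is $G$-invariant and $z|_K\in Y$ implies $z\in Y$. We call it \emph{basic} if its intersection $Y_H$ with each $\Spec(\Phi^HT)$ is the zero set of a finitely generated ideal. The Thomason subsets of $\Gamma$ are the unions of basic sets. The smallest saturated set containing a basic set is again basic, since it is a finite union of preimages under maps of affine schemes.

For $a\in\cK(L)$, let $\sigma(a)$ be the set of ghost points $(H,\fq)\in\supp(a)$ with $H\le L$. Its component at $H$ is the support of the perfect complex $\Psi^Ha$, so $\sigma(a)$ is basic.

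\begin{lemma}\label{lem:realize}
If $Z\subseteq\Spec(\Phi^HT)$ is basic, there is an object $a\in\cK(H)$ with $\sigma(a)=Z$.
\end{lemma}

\begin{proof}
Choose $b_1,\dots,b_r\in T(G/H)$ with common zero set $Z$, and put
\[
a=\bigotimes_{K<H}\cone(u_{K,\C[H]})\otimes\bigotimes_i\cone(b_i).
\]
By Lemma \ref{lem:cover}, $\Psi^Ka=0$ for $K<H$. For such $K$, the map $\Psi^H(u_{K,\C[H]})$ goes from $\Phi^HT$ in degree $2[H:K]$ to $\Phi^HT$ in degree $2$, so it is zero. Hence $\Psi^Ha$ is a nonempty sum of shifts of the Koszul complex on the $b_i$.
\end{proof}

For a normed ideal $\cI$, let $\sigma(\cI)$ be the union of the sets $\sigma(a)$ over all $L\le G$ and $a\in\cI(L)$.

\begin{thm}\label{thm:normed}
The map $\cI\mapsto\sigma(\cI)$ is a bijection from normed ideals to saturated Thomason subsets of $\Gamma$. Its inverse sends $Y$ to
\[
\cI_Y(L)=\{a\in\cK(L)\mid\sigma(a)\subseteq Y\}.
\]
\end{thm}

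\begin{proof}
The set $\sigma(\cI)$ is Thomason and $G$-invariant. It is saturated by \eqref{eq:psinorm}, since $\cI$ is closed under restrictions and norms.

Let $Y$ be a saturated Thomason set. The $\cI_Y(L)$ are ideals, closed under restriction and conjugation. They are closed under induction by \eqref{eq:ind}. Suppose that $a\in\cI_Y(K)$ and that $z=(H,\fq)$ lies in $\sigma(N_K^La)$. The factor $g=1$ in \eqref{eq:mackey} shows that $z|_{H\cap K}\in\sigma(a)\subseteq Y$, so $z\in Y$. Thus $\cI_Y$ is a normed ideal. Lemma \ref{lem:realize} gives $\sigma(\cI_Y)=Y$.

It remains to show that if $\cI$ is a normed ideal and $a\in\cK(L)$ satisfies $\sigma(a)\subseteq\sigma(\cI)$, then $a\in\cI(L)$. Let $x=(J,\cP)$ be a point of $\supp(a)$, with ghost point $z=(H,\fq)$. By Proposition \ref{prop:collapse}(a), we have $z\in\sigma(a)$. So there is $b\in\cI(H)$ with $z\in\supp(b)$. By Proposition \ref{prop:collapse}(b) and \eqref{eq:ind}, the point $x$ lies in the support of
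\[
\ind_J^LN_H^Jb\in\cI(L).
\]
By Lemma \ref{lem:points} and (T1), we conclude that $a\in\cI(L)$.
\end{proof}

\subsection{The Normed Spectrum}

Following \cite{Nak}, the product $\cI\cI'$ of two normed ideals is the normed ideal generated by their levelwise products. A proper normed ideal $\fP$ is \emph{prime} if $\cI\cI'\subseteq\fP$ implies $\cI\subseteq\fP$ or $\cI'\subseteq\fP$. Following \cite{Bal05}, we give the set $\Spc^{\mathrm N}(\cK)$ of primes the basis of closed sets $\{\fP\mid a\notin\fP(G)\}$, for $a\in\cK(G)$.

\begin{corollary}\label{cor:normed}
For $z\in\Gamma$, let $\fP_z$ be the largest normed ideal $\cI$ with $z\notin\sigma(\cI)$. Then $z\mapsto\fP_z$ induces a bijection $\Gamma/G\to\Spc^{\mathrm N}(\cK)$. Under it, the closed sets correspond to the saturated Zariski closed subsets of $\Gamma$.
\end{corollary}

\begin{proof}
Saturated Thomason sets are closed under unions and finite intersections. So Theorem \ref{thm:normed} shows that $\fP_z$ exists, and that $\sigma(\cI\cap\cI')=\sigma(\cI)\cap\sigma(\cI')$. Since ideals are radical, $\cI\cI'=\cI\cap\cI'$. It follows that $\fP_z$ is prime.

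Let $\fP$ be prime and put $Y=\sigma(\fP)$. The saturated basic sets $Z\not\subseteq Y$ are closed under finite intersections. The sets $Z\setminus Y$ are nonempty and closed in the constructible topology of $\Gamma$, which is compact. So they have a common element $z$. A saturated basic set then lies in $Y$ if and only if it misses $z$. Every saturated Thomason set is a union of saturated basic sets, so $\fP=\fP_z$.

Next, let $Z\subseteq\Gamma$ be Zariski closed, and suppose that it contains none of the finitely many conjugates of the points $z|_K$. Then $Z$ lies in a basic set with the same property. Saturating that set gives a saturated basic set which contains $Z$ and misses $z$. We use this observation twice.

First, suppose that $\fP_z=\fP_{z'}$, with $z=(H,\fq)$ and $z'=(H',\fq')$. Then the Zariski closure of $z'$ must contain a conjugate of some $z|_K$, and symmetrically. So we may assume that $H=H'$, and then $\fq'\subseteq w\fq$ and $\fq\subseteq w'\fq'$ for some $w,w'\in N_G(H)$. By finiteness, $\fq'=w\fq$. Since conjugate ghost points plainly give the same prime, we have the bijection.

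Second, the observation shows that the saturated Zariski closed sets are exactly the intersections of saturated basic sets. For $a\in\cK(G)$, the set $\{z\mid a\notin\fP_z(G)\}$ is the saturation of $\sigma(a)$, and so is basic. Every saturated basic set arises in this way: take the sum of the objects induced from those in Lemma \ref{lem:realize}. This identifies the topology.
\end{proof}

\section{The Balmer Spectrum}

Recall that $\rho=\C[G]$. For $L\le G$ put
\[
R_L=\bigoplus_{m\ge0,\ n\in\Z}\pi^L_{2n}(S^{m\rho}),
\]
so that $R_G=R(T)$. This ring is commutative because all the representations involved are complex. We call $m$ the \emph{twist}, and \emph{homogeneous} will mean homogeneous in both gradings. For a prime $\cQ$ of $\cK(G)$, the homogeneous elements vanishing at $\cQ$ span a prime ideal $\comp(\cQ)$ by (T3). It lies in $\Proj R(T)$ by Lemma \ref{lem:cover}. The map $\comp$ is continuous, since the preimage of $V(f)$ is $\supp(\cone(f))$. This is the bigraded version of Balmer's comparison map \cite{Bal10,GM}.

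\begin{thm}\label{thm:proj}
The map $\comp\colon\Spc(\cK(G))\to\Proj R(T)$ is a homeomorphism.
\end{thm}

\subsection{Separating Points}

\begin{proposition}\label{prop:injective}
The map $\comp$ is injective.
\end{proposition}

\begin{proof}
Say that two points \emph{agree} on a set of classes if the same members of the set are invertible at each. We first claim that if $x$ and $y$ have groups contained in $L$ and agree on the homogeneous elements of $R_L$, then they agree on all classes at level $L$. Let $f\colon S^V\to S^{V'}$ be invertible at $x$. Choose $V''$ with $V'\oplus V''\cong m\rho$ as representations of $L$. By Lemma \ref{lem:cover} there are classes $h\colon S^{2i}\to S^V$ and $h''\colon S^{2j}\to S^{V''}$ which are invertible at $x$. Then $(f\circ h)\otimes h''$ lies in $R_L$ and is invertible at $x$, hence at $y$. So $f$ is invertible at $y$, and the claim follows by symmetry.

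Now suppose that $x=(J,\cP)$ and $y=(J',\cQ)$ agree on $R_G$. By Lemma \ref{lem:points}, it suffices to show that they are conjugate.

\smallskip
\emph{Step 1: transfers.} Put $N=N_G(J)$, and let $\theta=\theta_J\in R_N$ be the class constructed for $V=\rho$. Let $h\in R_N$ be homogeneous. Modulo $\cQ$, the restriction of $\tr_N^G(\theta h)$ to $J'$ is the sum of the $c_g(\theta h)$ over the cosets $gN$ with $J'\le gNg^{-1}$.

The class $c_g\theta$ factors through the inclusion $S^{g\rho^J}\to S^\rho$. This inclusion is $J'$-equivariantly null if the orthogonal complement of $g\rho^J$ has a nonzero $J'$-fixed vector. So only the terms with $\rho^{J'}\subseteq g\rho^J$, that is, with $gJg^{-1}\le J'$, contribute. If $J'=J$, the only contributing term is $\theta h$. Moreover $\theta$ is invertible at every point with group $J$, since $\varphi^J\theta$ is an equivalence.

Taking $h=1$, we see that $\tr_N^G\theta$ is invertible at $x$, hence at $y$. So $J$ is subconjugate to $J'$. By symmetry they are conjugate, and we may assume that $J=J'$. Letting $h$ vary then shows that $x$ and $y$ agree on $R_N$, and hence on all classes at level $N$.

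\smallskip
\emph{Step 2: norms.} The group $N/J$ acts on $R_J$, preserving degrees. Let $\fp_x$ and $\fp_y$ be the primes of $R_J$ determined by $x$ and $y$. For homogeneous $f\in R_J$, the class $N_J^Nf$ restricts on $J$ to the product of the conjugates of $f$, by \eqref{eq:mackey}. By Step 1, $f$ lies in some conjugate of $\fp_x$ if and only if it lies in some conjugate of $\fp_y$.

Let $\fp_1,\dots,\fp_k$ be the distinct conjugates of $\fp_x$. They are pairwise incomparable. Suppose that none contains $\fp_y$. Then there are homogeneous elements $f_i\notin\fp_i$ lying in $\fp_y$ and in every $\fp_j$ with $j\ne i$. For each $j\ne i$, some conjugate of $f_j$ lies outside $\fp_i$. Multiplying $f_i$ by these conjugates, we obtain elements with the same properties which all have the same degree. Their sum is homogeneous, lies in $\fp_y$, and lies in no $\fp_i$, a contradiction.

So $\fp_y$ is contained in a conjugate of $\fp_x$, and symmetrically. By finiteness the two primes are conjugate. After conjugating $y$, the points $x$ and $y$ agree on $R_J$, and hence on all classes at level $J$. By Theorem \ref{thm:residue}(b), they are equal.
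\end{proof}

\subsection{Finite Generation}

We call a Green functor $S$ \emph{finite} if there is a map from a Noetherian ring $k$ to $S(G/G)$ making every $S(G/H)$ a finite $k$-module.

\begin{lemma}\label{lem:approx}
Each $T(G/H)$ is integral over $T(G/G)$, and $T$ is a filtered union of finite Green subfunctors.
\end{lemma}

\begin{proof}
The integrality is standard, and we recall the argument. For a finite $G$-set $X$ and $b\in T(X)$, let $e_i(b)\in T(G/G)$ be the result of applying restriction, norm, and transfer along
\[
X\leftarrow\{(x,U)\mid x\in U\subseteq X,\ |U|=i\}\to\{U\subseteq X\mid|U|=i\}\to G/G.
\]
Take $X=G/H$, of size $n$. As an $H$-set, $X$ is the union of the identity coset and its complement, and $b$ restricts to a pair $(b,b')$. Then $\res^G_He_i(b)=e_i(b')+b\,e_{i-1}(b')$, where $e_{-1}(b')=e_n(b')=0$. So the sum $\sum_{i=0}^n(-1)^i\res^G_H(e_i(b))\,b^{n-i}$ telescopes to zero. This is a monic equation for $b$.

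Given a finite set of elements $b$ of $T$, let $k\subseteq T(G/G)$ be the subring generated by all their coefficients $e_i(b)$. Let $C_K\subseteq T(G/K)$ be the $k$-algebra generated by the restrictions of conjugates of these elements $b$. It is finite over $k$ by integrality. The double coset formula and Frobenius reciprocity show that $S(G/L)=\sum_{K\le L}\tr_K^LC_K$ defines a Green subfunctor. It is finite, contains the given set, and increases with that set.
\end{proof}

Lemma \ref{lem:cover} for the Burnside functor gives classes $u_K=u_{K,\rho}$ of twist one whose cones have zero tensor product. By extension of scalars we have such classes over every Green functor $S$. For a compact $S$-module $a$, consider the $R(S)$-module
\[
\bH(a)=\bigoplus_{m\ge0}\bH_m(a),\qquad\bH_m(a)=\pi_*^G(S^{m\rho}\otimes a).
\]
The next lemma is an instance of the finite generation criterion of G\'omez and Miller \cite[Theorem C]{GM}. We include the short proof.

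\begin{lemma}\label{lem:fg}
If $S$ is finite over the Noetherian ring $k$, then $\bH(a)$ is finitely generated over $k[u_K\mid K\le G]$ for every compact $S$-module $a$.
\end{lemma}

\begin{proof}
Each $\bH_m(a)$ is finite over $k$, since this holds for the generators $G/K_+$ with $m=0$. Let $u$ be one of the $u_K$. The long exact sequence embeds $\bigoplus_{m\ge0}\bH_{m+1}(a)/u\bH_m(a)$ as a submodule of $\bH(a\otimes\cone(u))$. If the latter is finitely generated, then so is $\bH(a)/u\bH(a)$. By induction on the twist, so is $\bH(a)$. Starting from $a\otimes\bigotimes_K\cone(u_K)=0$, we remove the cones one at a time.
\end{proof}

We return to an arbitrary $T$. A homogeneous element $s\in R(T)$ \emph{kills} $a\in\cK(G)$ if $s\otimes a=0$. Such elements span an ideal $\ann(a)$.

\begin{lemma}\label{lem:nakayama}
Let $\fp\in\Proj R(T)$, let $f\in\fp$ be homogeneous, and let $a\in\cK(G)$. If $a\otimes\cone(f)$ is killed by a homogeneous element outside $\fp$, then so is $a$.
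\end{lemma}

\begin{proof}
Let $s\notin\fp$ kill $a\otimes\cone(f)$. Multiplying by elements of positive twist outside $\fp$, we may assume that the twist of $s$ is at least that of $f$. Compact modules and the maps between them commute with filtered colimits of algebras. So by Lemma \ref{lem:approx}, the data $a$, $f$, $s$ and the relation $s\otimes a\otimes\cone(f)=0$ all come from a finite Green subfunctor $S$. We work over $S$.

Put $E=a\otimes a^\vee$. Since $s$ kills $E\otimes\cone(f)$, the long exact sequence gives $s\bH(E)\subseteq f\bH(E)$. The assumption on twists ensures that only nonnegative twists are needed on the right. By Lemma \ref{lem:fg} and the determinant trick, $\bH(E)$ is annihilated by an element $s^n+fh$ of $R(S)$. Passing to a homogeneous component, we may assume that this element is homogeneous. It annihilates the coevaluation in $\bH_0(E)$, so it kills $a$. Its image in $R(T)$ is not in $\fp$.
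\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
We claim that $\comp(\supp(a))=V(\ann(a))$ for every $a\in\cK(G)$. If an element which is invertible at $\cQ$ kills $a$, then $a\in\cQ$. This gives one inclusion.

For the other, let $\fp\supseteq\ann(a)$. By (T3), the objects killed by some homogeneous $s\notin\fp$ form an ideal, which contains $\cone(s)$ for each such $s$. By Lemma \ref{lem:nakayama}, it contains no object $a\otimes\cone(f_1)\otimes\dots\otimes\cone(f_r)$ with $f_i\in\fp$. Being radical, it is disjoint from the multiplicative class generated by $a$ and the cones of homogeneous elements of $\fp$. So (T2) gives a prime $\cQ\in\supp(a)$ with $\comp(\cQ)=\fp$.

Taking $a=\one$ shows that $\comp$ is surjective. By Proposition \ref{prop:injective} it is a continuous bijection. By the claim it sends a basis of closed sets to closed sets, so it is a homeomorphism.
\end{proof}

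\section{Localizing Ideals}\label{sec:localizing}

In this section we assume that $T(G/G)$ is Noetherian and that each $T(G/H)$ is finite over it. This hypothesis passes to subgroups. By Lemma \ref{lem:approx}, it holds if every $T(G/H)$ is a finitely generated ring. By Lemma \ref{lem:fg} and Theorem \ref{thm:proj}, the spaces $\Spc(\cK(L))$ are Noetherian.

We recall the general theory for Noetherian spectra from \cite{BF} and \cite[Sections 2--4]{BHS}. Each prime $\cQ$ has an associated object $g_\cQ\simeq g_\cQ\otimes g_\cQ$, and the support of an arbitrary object $M$ is $\{\cQ\mid g_\cQ\otimes M\ne0\}$.

\begin{enumerate}[(L1)]
\item Let $s$ be compact. If $s\in\cQ$, then $s\otimes g_\cQ=0$. Otherwise $g_\cQ\in\Loc(s\otimes g_\cQ)$.
\item Every $M$ lies in the localizing ideal generated by the objects $g_\cQ\otimes M$.
\item A colimit-preserving tensor functor sends $g_\cQ$ to an object whose support is the fiber over $\cQ$.
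\item Support is a bijection from localizing ideals to subsets of the spectrum provided that, for all $\cQ$ and $M$,
\begin{equation}\label{eq:minimal}
g_\cQ\otimes M\ne0\implies g_\cQ\in\Loc(M).
\end{equation}
In that case every smashing ideal is generated by compact objects \cite[Section 9]{BHS}.
\end{enumerate}

\begin{thm}\label{thm:strat}
Support is a bijection from the localizing ideals of $\cD(G)$ to the subsets of $\Spc(\cK(G))$, and every smashing ideal of $\cD(G)$ is generated by compact objects.
\end{thm}

\begin{proof}
We verify \eqref{eq:minimal}. First consider a point $(G,\cP)$, with triple $(H,\fq,\cP')$. Put $g=g_\cP$, $A=A_{H,\fq}$, and $W=G/H$.

\smallskip
\emph{Step 1: $g\in\Loc(A)$.} Let $\cN=\{M\mid g\otimes M\in\Loc(A)\}$. By (L1), it satisfies conditions (i) and (ii) of Proposition \ref{prop:devissage}. If $T\notin\cN$, it also satisfies (iii), by the ascending chain condition on Green ideals. The ghost point produced by that proposition must be $(H,\fq)$, by the uniqueness in Theorem \ref{thm:residue}. Then $A\notin\cN$, which is absurd. So $T\in\cN$, as claimed.

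\smallskip
\emph{Step 2: \eqref{eq:minimal} holds for $\cP$.} Consider the commutative algebra $B=A[v_H^{-1}]\simeq F(EW_+,A)$ in $\cD(G)$. Since $v_H$ is invertible at $\cP$, we have $g\otimes A\simeq g\otimes B$.

Since $\varphi^HB=\kappa$, the functor $\varphi^H$ is an exact tensor functor from compact $B$-modules to $D^b(\kappa W)$. It sends $c\otimes B$ to $F_{H,\fq}(c)$ for $c\in\cK(G)$. It is fully faithful by \eqref{eq:residue}. It is essentially surjective because, by Theorem \ref{thm:residue}(a), the trivial module generates $D^b(\kappa W)$. So the category of $B$-modules is $\operatorname{Ind}D^b(\kappa W)$.

By (L3) and the uniqueness of $\cP'$, the $B$-module $g\otimes B$ has support $\{\cP'\}$. By Theorem \ref{thm:BCR}, it generates a minimal nonzero localizing ideal of $B$-modules.

Suppose that $g\otimes M\ne0$. By Step 1, $g\otimes B\otimes M\ne0$, so this $B$-module generates the same localizing ideal as $g\otimes B$. Forgetting the $B$-module structure gives $g\otimes A\in\Loc(M)$. By Step 1 again, $g\in\Loc(g\otimes A)\subseteq\Loc(M)$.

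\smallskip
\emph{Step 3: arbitrary primes.} Let $\cQ$ be the prime of $\cK(G)$ determined by a point $(J,\cP)$. By Lemma \ref{lem:points}, the primes of $\cK(J)$ over $\cQ$ are the conjugates $w\cP$ with $w\in N_G(J)$.

Suppose that $g_\cQ\otimes M\ne0$. Since $G/J_+\notin\cQ$, (L1) shows that $\res_J(g_\cQ\otimes M)\ne0$. By (L2) and (L3), $g_{w\cP}\otimes\res_JM$ is nonzero for some $w$. By conjugation it is nonzero for every $w$. Step 2, applied to $J$, shows that every $g_{w\cP}$ lies in $\Loc(\res_JM)$. By (L2) and (L3), so does $\res_Jg_\cQ$. Inducing and using the projection formula gives $G/J_+\otimes g_\cQ\in\Loc(M)$. By (L1), we conclude that $g_\cQ\in\Loc(M)$.
\end{proof}

\section{Examples}

\begin{example}[Constant functors]\label{ex:constant}
Let $T=\underline k$, where $k$ is a field of characteristic $p>0$. Then $\Phi^HT$ is $k$ if $H$ is a $p$-group, and is zero otherwise. Corollary \ref{cor:set} recovers the description
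\[
\Spc(\cK(G))=\coprod_{(H)}\Spec^hH^*(N_G(H)/H;k)
\]
from \cite{BG}, where $H$ runs over the conjugacy classes of $p$-subgroups. This space is infinite as soon as $G$ has a subquotient $C_p\times C_p$.

By contrast, there are only finitely many normed ideals. They correspond to the sets of $p$-subgroups which are closed under conjugation and under passage to larger $p$-subgroups. The normed spectrum is the poset of conjugacy classes of $p$-subgroups. For $G=C_p$, the Nakaoka spectrum has one point \cite[Theorem B]{CMQSV}, the normed spectrum has two, and the Balmer spectrum has three.
\end{example}

\begin{example}[Mackey functors]\label{ex:burnside}
Let $T=\uA$, so that $\cD(G)$ is the derived category of $G$-Mackey functors. Each $\Phi^H\uA$ is $\Z$, and each $\nu_K^H$ is the identity. The normed ideals therefore correspond to the order-preserving functions from conjugacy classes of subgroups to specialization-closed subsets of $\Spec(\Z)$. The localizing ideals correspond to the subsets of
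\[
\coprod_{(H)}\ \coprod_{\fq\in\Spec(\Z)}\Spec^hH^*(N_G(H)/H;\kappa(\fq)),
\]
where $H$ now runs over all conjugacy classes of subgroups.
\end{example}

\begin{example}[The affine line]\label{ex:line}
Let $G=C_p$, and let $T=\uA[C_p/C_p]$ be the free Tambara functor on a fixed generator $x$. By \cite[Sections 3 and 7]{CMQSV}, it is levelwise finitely generated, and
\[
\Phi^eT=\Z[x],\qquad\Phi^{C_p}T=\Z[x,n],\qquad\nu_e^{C_p}(x)=n,
\]
with trivial action on $\Z[x]$. The normed ideals correspond to the pairs of specialization-closed sets $Y_e\subseteq\mathbb A^1_\Z$ and $Y_{C_p}\subseteq\mathbb A^2_\Z$ such that $Y_{C_p}$ contains the preimage of $Y_e$ under the coordinate $n$.

The set $\Spec^hH^*(C_p;\kappa)$ has two elements in characteristic $p$, and one otherwise. So the Balmer spectrum has underlying set
\[
\mathbb A^1_\Z\amalg\mathbb A^2_\Z\amalg\mathbb A^1_{\F_p},
\]
and its subsets classify the localizing ideals. The first two pieces form the ghost. The third comes from group cohomology, and the norms identify each of its points with the corresponding point of $\mathbb A^1_\Z$.
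\end{example}

\end{document}
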